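\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\frA{\mathfrak{A}}
\def\frB{\mathfrak{B}}
\def\frC{\mathfrak{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\newcommand{\llb}{[\negthinspace[}
\newcommand{\rrb}{]\negthinspace]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[ACC on varieties with bounded singularities]
{A short proof of the ACC for log canonical thresholds on varieties
with bounded singularities}
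\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 14E15, 14E30}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of de Fernex, Ein and Musta\c{t}\u{a}:
on klt varieties with formally bounded singularities, the mixed log canonical
thresholds of products of ideals with exponents in a DCC set satisfy the
Ascending Chain Condition. The main point is a criterion that deduces the log
canonicity of a pair from two consecutive truncations of its ideals. The proof
needs no bound on the Gorenstein index, no canonical divisors on singular
formal germs, and no Minimal Model Program.
\end{abstract}

\maketitle

\section{Introduction}

The log canonical threshold measures the singularities of a divisor, or of an
ideal, on a mildly singular variety. Shokurov \cite{Sho} conjectured that once
the dimension is fixed and the coefficients are confined to a DCC set, these
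thresholds form an ACC set.\footnote{DCC and ACC stand for the descending and
the ascending chain condition. They forbid infinite strictly decreasing and
infinite strictly increasing sequences, respectively.}
Much of the interest in this question comes from its role in the termination
of flips, see \cite{Bir}.

De Fernex, Ein and Musta\c{t}\u{a} treated smooth ambient varieties in
\cite{dFEM1}, and varieties with bounded singularities in \cite{dFEM2}. The
whole conjecture was later proved by Hacon, McKernan and Xu \cite{HMX}, by an
induction that relies on the Minimal Model Program and on the birational
boundedness of pairs of log general type. The purpose of this note is to give
a short proof of the theorem in \cite{dFEM2}. We use no result from these
three papers; in particular, the smooth case is not assumed.

We work over an algebraically closed field $k$ of characteristic zero, with
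the terminology of \cite{dFEM2}. An \emph{$\RR$-ideal} on a variety $X$ is an
expression $\frA=\prod_{j=1}^r\fra_j^{p_j}$, with nonzero ideal sheaves
$\fra_j$ and real exponents $p_j>0$. It is a \emph{$\Gamma$-ideal} if all
exponents belong to the set $\Gamma$. Suppose that $(X,\frB)$ is log canonical
at a closed point $x$, and that some $\fra_j$ vanishes at $x$. The
\emph{mixed log canonical threshold} is
$$\lct_{(X,\frB),x}(\frA)=\max\{c\geq 0\mid (X,\frA^c\frB)
\text{ is log canonical at }x\}.$$
When $\frB=\cO_X$ we write $\lct_x(\frA)$.

A sequence of germs $(X_i,x_i)$ has \emph{bounded singularities} if, for some
$N$ and $m$ independent of $i$, each $k$-algebra $\widehat{\cO}_{X_i,x_i}$ is
isomorphic to the complete local ring at a closed point of a subscheme of
$\AAA^N_k$ cut out by polynomials of degree at most $m$. The result that we
prove is the following.

\begin{theorem}[de Fernex--Ein--Musta\c{t}\u{a}]\label{main}
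Let $\Gamma\subset\RR_{>0}$ be a DCC set, and let $(X_i,x_i)_{i\geq 1}$ be klt
germs with bounded singularities. For each $i$, let $\frA_i$ and $\frB_i$ be
$\Gamma$-ideals on $X_i$ such that $(X_i,\frB_i)$ is log canonical at $x_i$
and some factor of $\frA_i$ vanishes at $x_i$. Then the sequence
$\lct_{(X_i,\frB_i),x_i}(\frA_i)$ is not strictly increasing.
\end{theorem}

The version for ideals in the complete local rings, which is
\cite[Theorem~4.2]{dFEM2}, is obtained in Corollary~\ref{formal_version}.

We keep the outline of the earlier proofs. One attaches to a sequence of
ideals a limit ideal in a complete local ring over a larger field, and
compares the two after truncating. This idea is due to de Fernex and
Musta\c{t}\u{a} \cite{dFM}, whose ultrafilter construction we use.
Koll\'ar \cite{Kol} recast it in terms of generic limits, and proved the
$\frm$-adic semicontinuity theorem that allows one to remove the truncation.
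A proof of that theorem based on connectedness was found in \cite{dFEM1}.
From that paper we borrow the use of the Connectedness Theorem, and the device
of multiplying by a power of the maximal ideal.

Most of the work in \cite{dFEM2} goes into three steps. The limit germ is
shown to be klt, which requires a bound on the Gorenstein index in families,
obtained by transcendental methods. Canonical divisors are constructed on
singular schemes over a power series ring. Finally, a divisor that computes
the threshold of the limit is algebraized and specialized, so that $\frm$-adic
semicontinuity can be applied. Two observations make these steps unnecessary.

The first one replaces $\frm$-adic semicontinuity by a criterion in which no
divisor appears. Let $\frm$ be the ideal of $x$. For
$\frA=\prod_j\fra_j^{p_j}$ and $d\geq 1$, and for any $\frC$ such that
$(X,\frC)$ is log canonical at $x$, we put
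$$\frA_{[d]}={\textstyle\prod}_j(\fra_j+\frm^d)^{p_j}
\qquad\text{and}\qquad \tau(\frC)=\lct_{(X,\frC),x}(\frm).$$

\begin{theorem}\label{criterion}
Let $(X,x)$ be a klt germ of positive dimension, and $\frA$ an $\RR$-ideal on
$X$. Suppose that for some $d\geq 1$ the pairs $(X,\frA_{[d]})$ and
$(X,\frA_{[d+1]})$ are log canonical at $x$, and
$\tau(\frA_{[d]})=\tau(\frA_{[d+1]})$. Then $(X,\frA)$ is log canonical at $x$.
\end{theorem}

This criterion is applied only on the given varieties $X_i$. All that we ask
of the limit is that the numbers $\tau(\frA_{[d]})$ stabilize, and this holds
on a regular scheme with an arbitrary $\QQ$-divisor. It is therefore enough to
have a divisor on a resolution of the limit whose coefficients record the
discrepancies of the $X_i$. The second observation is that such a divisor is
found by solving finitely many linear equations, given by intersection numbers
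with curves in one fiber. The numerical description of discrepancies goes back
to Mumford \cite{Mum} for surfaces; see \cite{BdFFU} for higher dimensions.
The lemma that provides the curves is proved in the appendix.

Besides standard facts on families and on ampleness, we use resolution of
singularities, the Connectedness Theorem and the Negativity Lemma. Artin
approximation enters once, to turn the formal isomorphisms in the definition
of bounded singularities into \'etale ones.

\section{Log canonical pairs and truncations of ideals}\label{sec_pairs}

In this section $X$ is a normal variety of positive dimension over an
algebraically closed field of characteristic zero, $x\in X$ is a closed point,
and $R=\widehat{\cO}_{X,x}$. We write $\frm$ both for the ideal of $x$ and for
the maximal ideal of $R$. Ideals in $R$ that contain a power of $\frm$ are
identified with the corresponding ideal sheaves on $X$. From now on we allow
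factors with exponent zero in an $\RR$-ideal, and ignore them.

Suppose first that $X$ is $\QQ$-Gorenstein. If $E$ is a prime divisor on a
resolution $g\colon W\to X$, the \emph{log discrepancy} of
$\frA=\prod_j\fra_j^{p_j}$ along $E$ is
\begin{equation}\label{eq_discrepancy}
a_E(\frA)=1+\ord_E(K_{W/X})-{\textstyle\sum}_jp_j\ord_E(\fra_j).
\end{equation}
The variety $X$ is \emph{klt} if $a_E(\cO_X)>0$ for all $E$, and $(X,\frA)$ is
\emph{log canonical at $x$} if $a_E(\frA)\geq 0$ whenever $x\in g(E)$. The
latter condition is closed in the exponents, and it is preserved if we
decrease the exponents or enlarge the ideals.

We call $g$ a \emph{log resolution} of finitely many ideals if these become
invertible on $W$, and the divisors they define, together with $K_{W/X}$, are
supported on one simple normal crossings divisor. The components of this
divisor will be called the \emph{components of the resolution}. Log canonicity
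at $x$ can be tested on the components that meet $g^{-1}(x)$, see
\cite[\S 2.3]{KM}. We recall the Connectedness Theorem of Shokurov and
Koll\'ar, in which the empty set counts as connected.

\begin{theorem}[{\cite[Theorem~5.48]{KM}}]\label{connectedness}
Let $g\colon W\to X$ be a resolution, and $D$ a $\QQ$-divisor on $W$ with
simple normal crossings support. If $g_*D$ is effective and $-(K_W+D)$ is
$g$-nef, then the union of the components of $D$ with coefficient $\geq 1$ has
connected intersection with $g^{-1}(x)$.
\end{theorem}

\begin{lemma}\label{lem_sum}
Suppose that $X$ is klt. Let $\fra$ and $\frb$ be nonzero ideals and $\frC$ an
$\RR$-ideal on $X$, and let $p>0$. If $(X,\frC\cdot(\fra+\frb)^p)$ is log
canonical at $x$, then so is $(X,\frC\cdot\fra^{p-u}\frb^u)$ for some
$u\in[0,p]$.
\end{lemma}

\begin{proof}
Let $g\colon W\to X$ be a log resolution of $\fra$, $\frb$, $\fra+\frb$ and
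the factors of $\frC$. After shrinking $X$, all its components meet
$g^{-1}(x)$. Put $\frC_u=\frC\cdot\fra^{p-u}\frb^u$, and let $N_u$ be the
union of the components $E$ with $a_E(\frC_u)<0$. We need to find $u$ such
that $N_u$ is empty.

We first check that $N_u\cap g^{-1}(x)$ is connected. Decrease every positive
exponent of $\frC_u$ slightly, to a rational number, and let
$\frC'=\prod_j\frc_j^{e_j}$ be the result. The nonzero log discrepancies of
the components keep their signs, and the zero ones become positive because $X$
is klt. Write $\frc_j\cO_W=\cO_W(-F_j)$ and $D=\sum_je_jF_j-K_{W/X}$. The
coefficient of $E$ in $D$ is $1-a_E(\frC')$, which is $\geq 1$ exactly when
$E\subseteq N_u$. Moreover, $g_*D$ is effective and
$-(K_W+D)=-g^*K_X-\sum_je_jF_j$ is $g$-nef. Hence
Theorem~\ref{connectedness} applies.

Now write
$$(\fra+\frb)\cO_W=\cO_W(-F),\quad \fra\cO_W=\cO_W(-F-P),\quad
\frb\cO_W=\cO_W(-F-Q).$$
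The divisors $P$ and $Q$ are effective, and they are disjoint since
$\cO_W(-P)+\cO_W(-Q)=\cO_W$. For every component $E$, the hypothesis gives
\begin{equation}\label{eq_PQ}
a_E(\frC_u)\geq -(p-u)\ord_E(P)-u\ord_E(Q).
\end{equation}
Let $U_P$ (respectively, $U_Q$) be the set of those $u\in[0,p]$ for which
$N_u$ contains a component of $P$ (respectively, of $Q$). These sets are open
in $[0,p]$, and they are disjoint by the previous paragraph. By
\eqref{eq_PQ}, we have $p\notin U_P$ and $0\notin U_Q$. Since $[0,p]$ is
connected, some $u$ lies in neither set. For this $u$, another use of
\eqref{eq_PQ} shows that $N_u$ is empty.
\end{proof}

\begin{remark}
Lemma~\ref{lem_sum} can also be deduced from the summation formula for
multiplier ideals \cite{Mus,Tak,JM}. That formula is used in
\cite[\S 2]{LM} and \cite[\S 2]{dFEM2} to estimate the error caused by
truncating. The point of the next proof is that comparing two truncations can
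force the error to vanish.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $t=\tau(\frA_{[d]})=\tau(\frA_{[d+1]})$. We start with the pair
$(X,\frm^t\frA_{[d+1]})$, which is log canonical at $x$, and apply
Lemma~\ref{lem_sum} to the factors $(\fra_j+\frm^{d+1})^{p_j}$, one at a time.
We obtain numbers $u_j\in[0,p_j]$, with sum $u$, such that
$$\frm^t\cdot{\textstyle\prod}_j\fra_j^{p_j-u_j}(\frm^{d+1})^{u_j}
=\frm^{t+u}\cdot{\textstyle\prod}_j\fra_j^{p_j-u_j}(\frm^{d})^{u_j}$$
defines a log canonical pair at $x$. Both $\fra_j$ and $\frm^d$ are contained
in $\fra_j+\frm^d$, so $(X,\frm^{t+u}\frA_{[d]})$ is log canonical at $x$. As
$\tau(\frA_{[d]})=t$, we get $u=0$. Thus all $u_j$ vanish, and
$(X,\frm^t\frA)$ is log canonical at $x$. Hence so is $(X,\frA)$.
\end{proof}

\begin{example}
If $\frA=(z_1)^p$ at the origin of $\AAA^2$, with $p\geq 1$, then
$\tau(\frA_{[d]})=1-(p-1)d$ as long as this number is nonnegative. For $p$
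slightly larger than $1$, many truncations are log canonical although $\frA$
is not. Two consecutive values agree only when $p=1$.
\end{example}

\bigskip

We now turn to ideals in $R$, and no longer assume that $X$ is
$\QQ$-Gorenstein. We fix instead a resolution $\pi\colon Y\to X$ and an
arbitrary $\QQ$-divisor $\Delta$ on $Y$. Since $X$ is normal and excellent,
$R$ is a domain and $\Spec R\to X$ is a regular morphism. Hence
$\widehat{Y}=Y\times_X\Spec R$ is an integral, regular, excellent scheme. Let
$\widehat{\Delta}$ be the pull-back of $\Delta$ to $\widehat{Y}$.

If $g\colon W\to\widehat{Y}$ is proper and birational, with $W$ regular, then
$K_{W/\widehat{Y}}$ denotes the Jacobian divisor, defined by the zeroth
Fitting ideal of $\Omega_{W/\widehat{Y}}$. We define log discrepancies and log
resolutions for $\RR$-ideals in $R$ as before, with
$K_{W/\widehat{Y}}-g^*\widehat{\Delta}$ in place of $K_{W/X}$. We say that
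$\frA$ is \emph{$\Delta$-log canonical} if $a_E(\frA)\geq 0$ for all $E$. In
this case $\tau_\Delta(\frA)$ denotes the largest $t$ such that $\frm^t\frA$
is $\Delta$-log canonical. Only regular schemes are involved here, and we need
the following standard facts, for which we refer to \cite[\S 2]{dFM}.

\begin{enumerate}
\item[(a)] Log resolutions exist \cite{Tem}, and any two are dominated by a
third.
\item[(b)] Being $\Delta$-log canonical can be tested on the components $E_l$
of one log resolution $W$. Indeed, for a prime divisor $F$ on a regular model
$W'$ over $W$, the usual Jacobian computation gives
$1+\ord_F(K_{W'/W})\geq\sum_l\ord_F(E_l)$. Hence
$a_F(\frA)\geq\sum_l\ord_F(E_l)\,a_{E_l}(\frA)$.
\item[(c)] If the ideals come from $X$, then one can instead use the
components that meet the fiber over $x$ on a log resolution $g\colon W\to Y$,
with $K_{W/Y}-g^*\Delta$ in \eqref{eq_discrepancy}. Indeed, the regular base
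change to $\Spec R$ turns $g$ into a log resolution over $\widehat{Y}$. It
retains exactly these components, and does not change their coefficients.
\end{enumerate}

The argument for the next lemma is that of \cite[Proposition~2.5]{dFM}.

\begin{lemma}\label{lem_stable}
Let $\fra_1,\ldots,\fra_r$ be ideals in $R$, and let
$\frA=\prod_j\fra_j^{p_j}$ with all $p_j>0$. If $\frA_{[d]}$ is $\Delta$-log
canonical for every $d$, then the following hold:
\begin{enumerate}
\item[i)] All $\fra_j$ are nonzero, and $\frA$ is $\Delta$-log canonical.
\item[ii)] The number $\tau_\Delta(\frA_{[d]})$ is independent of $d$ for
$d\gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a divisor $E$ over $\widehat{Y}$ \emph{vertical} if $\ord_E(\frm)>0$, and
consider such a divisor. If some $\fra_j$ were zero, then $a_E(\frA_{[d]})$
would tend to $-\infty$. Hence all $\fra_j$ are nonzero, and
\begin{equation}\label{eq_vertical}
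a_E(\frA)=a_E(\frA_{[d]})\geq 0\quad\text{for $E$ vertical and }
d\geq\max_j\ord_E(\fra_j).
\end{equation}

Take a log resolution $W$ of $\frm,\fra_1,\ldots,\fra_r$, and let $F$ be a
component that is not vertical. Since $W$ is proper over $R$, the divisor $F$
meets the closed fiber, hence it meets a vertical component $E$. Blowing up a
component of $E\cap F$ gives a new log resolution. Its exceptional divisor is
vertical, meets the strict transform of $F$, and has log discrepancy
$a_E(\frA)+a_F(\frA)$. By repeating this, we get vertical divisors with log
discrepancy $a_E(\frA)+n\,a_F(\frA)$ for all $n\geq 1$. Now
\eqref{eq_vertical} forces $a_F(\frA)\geq 0$, and i) follows from (b).

Let $t$ be the minimum of $a_E(\frA)/\ord_E(\frm)$ over the vertical
components of $W$, attained at $E_0$. Then $\frm^t\frA$ is $\Delta$-log
canonical, so $\tau_\Delta(\frA_{[d]})\geq t$ for all $d$. For $d\gg 0$ we
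have $a_{E_0}(\frm^t\frA_{[d]})=0$ by \eqref{eq_vertical}, and therefore
$\tau_\Delta(\frA_{[d]})=t$.
\end{proof}

\section{Limit constructions}

Fix a nonprincipal ultrafilter on $\ZZ_{>0}$. We say that a property holds for
\emph{almost all} $i$ if it holds on a member of the ultrafilter. Such sets
are infinite, they include the cofinite sets, and they are closed under finite
intersections. Let $K$ be the ring of sequences in $k$, modulo those that
vanish for almost all $i$. This is an algebraically closed field containing
$k$. The class of $(b_i)$ is denoted by $[b_i]$.

We recall how objects over $K$ specialize. Finitely many $K$-schemes of finite
type, morphisms and coherent sheaves can be defined over $S=\Spec A$, for some
finitely generated $k$-subalgebra $A\subset K$ \cite[\S 8]{EGA}. Choose
sequences that represent the generators of $A$. For almost all $i$, their
$i$-th terms satisfy the finitely many defining relations of $A$, and so give
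a closed point $s_i\in S$. We have $b=[b(s_i)]$ for every $b\in A$. Thus every
nonempty open subset of $S$ contains $s_i$ for almost all $i$. The fibers over
the $s_i$ are the \emph{specializations} of the given objects; different
choices give isomorphic results for almost all $i$.

Consequently, anything that holds for the fibers over a dense open subset of
$S$ holds for almost all specializations. By generic flatness, generic
smoothness and \cite[\S 9]{EGA}, the following are preserved in this sense:
integrality, dimension and smoothness; properness and birationality; images
and inverse images of closed subschemes; simple normal crossings; canonical
and Jacobian divisors on smooth varieties; and the degree of a line bundle on
a projective curve. In the other direction, a scheme is normal at a $K$-point
if almost all its specializations are normal at the corresponding points. This
is because geometric normality of the fibers along a section is a
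constructible condition on $S$ \cite[9.9.4]{EGA}.

For the rest of this section, $(X_i,x_i)_{i\geq 1}$ are klt germs of positive
dimension with bounded singularities, and $\frm_i$ is the ideal of $x_i$.

\begin{proposition}\label{prop_limit}
Let $r\geq 0$, and let $\fra_{i,1},\ldots,\fra_{i,r}$ be ideals in
$\widehat{\cO}_{X_i,x_i}$. There are a normal germ $(X,x)$ of positive
dimension over $K$, a $\QQ$-divisor $\Delta$ on a resolution of $X$, and
ideals $\fra_1,\ldots,\fra_r$ in $R=\widehat{\cO}_{X,x}$ with the following
property. Given $d\geq 1$, for almost all $i$ the two conditions
\begin{enumerate}
\item[i)] $\frm^t\prod_j(\fra_j+\frm^d)^{p_j}$ is $\Delta$-log canonical,
\item[ii)] $\big(X_i,\frm_i^t\prod_j(\fra_{i,j}+\frm_i^d)^{p_j}\big)$ is log
canonical at $x_i$
\end{enumerate}
are satisfied by the same tuples $(t,p_1,\ldots,p_r)\in\RR_{\geq 0}^{r+1}$.
\end{proposition}

\begin{proof}
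By \cite[Corollary~2.6]{Art}, two closed points on $k$-schemes of finite type
whose complete local rings are $k$-isomorphic have a common \'etale
neighborhood. Such a neighborhood identifies the two completions, and being
normal, klt or log canonical is local in the \'etale topology. We may
therefore assume that $X_i\subseteq\AAA^N_k$ is defined by polynomials
$f_{i,1},\ldots,f_{i,M}$ of degree $\leq m$, where $M=\binom{N+m}{m}$, that
$x_i$ is the origin, and that $X_i$ is a klt variety near $x_i$.

\smallskip
\noindent{\bf Step 1}. We construct the germ and the ideals. Let
$z=(z_1,\ldots,z_N)$. Taking classes coefficient by coefficient gives a
surjective ring homomorphism
$${\textstyle\prod}_i\,k\llb z\rrb\to K\llb z\rrb,\qquad (h_i)\mapsto[h_i].$$
The $[f_{i,1}],\ldots,[f_{i,M}]$ are polynomials, and the subscheme of
$\AAA^N_K$ that they define specializes to $X_i$. It is thus normal at the
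origin $x$. Let $X$ be a normal, irreducible, affine neighborhood of $x$ in
this subscheme. It specializes to a neighborhood of $x_i$ in $X_i$, hence
$\dim X>0$.

Let $I_{i,j}\subseteq k\llb z\rrb$ be the inverse image of $\fra_{i,j}$, let
$I_j\subseteq K\llb z\rrb$ be the image of $\prod_iI_{i,j}$, and put
$\fra_j=I_jR$. For fixed $d$ and $j$, let $n=\dim_kk[z]/(z)^d$, and choose
$h_{i,1},\ldots,h_{i,n}\in I_{i,j}$ that span $I_{i,j}$ over $k$ modulo
$(z)^d$. Then $[h_{i,1}],\ldots,[h_{i,n}]$ span $I_j$ over $K$ modulo $(z)^d$.
It follows that the ideal $\fra_j+\frm^d$ on $X$ specializes to
$\fra_{i,j}+\frm_i^d$ for almost all $i$.

\smallskip
\noindent{\bf Step 2}. We construct $\Delta$. Let $\pi\colon Y\to X$ be a
projective resolution, with exceptional prime divisors $E_1,\ldots,E_\ell$.
After shrinking $X$, they all meet $\pi^{-1}(x)$. By Lemma~\ref{lem_curves},
there are curves $C_1,\ldots,C_\ell$ in $\pi^{-1}(x)$ such that the matrix
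$(E_\alpha\cdot C_\beta)$ is invertible. Let
$\Delta=\sum_\alpha\delta_\alpha E_\alpha$ be the unique solution of
\begin{equation}\label{eq_system}
(K_Y+\Delta)\cdot C_\beta=0\quad\text{for }1\leq\beta\leq\ell.
\end{equation}

For almost all $i$, these data specialize to a resolution $\pi_i\colon Y_i\to
X_i$ over a neighborhood of $x_i$, to prime divisors $E_{i,\alpha}$ meeting
$\pi_i^{-1}(x_i)$, and to curves $C_{i,\beta}\subseteq\pi_i^{-1}(x_i)$. The
intersection numbers in \eqref{eq_system} do not change. Moreover, the
$E_{i,\alpha}$ are exactly the exceptional prime divisors of $\pi_i$. Indeed,
$\pi$ is an isomorphism over the complement of a closed subset $Z$ of
codimension $\geq 2$, the $E_\alpha$ are the components of $\pi^{-1}(Z)$ of
codimension one, and this description specializes.

Since $K_{X_i}$ is $\QQ$-Cartier near $x_i$, we have
$$(K_{Y_i}-K_{Y_i/X_i})\cdot C_{i,\beta}=\pi_i^*K_{X_i}\cdot C_{i,\beta}=0.$$
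So the coefficients of $-K_{Y_i/X_i}$ also solve the system \eqref{eq_system}.
By uniqueness, for almost all $i$ we have, over a neighborhood of $x_i$,
\begin{equation}\label{eq_crepant}
-K_{Y_i/X_i}={\textstyle\sum}_\alpha\delta_\alpha E_{i,\alpha}.
\end{equation}

\smallskip
\noindent{\bf Step 3}. Fix $d$, and let $g\colon W\to Y$ be a log resolution
of $\frm$ and the $\fra_j+\frm^d$, as in (c) of \S\ref{sec_pairs}. Condition
i) says that
$$1+\ord_E(K_{W/Y}-g^*\Delta)\geq
t\ord_E(\frm)+{\textstyle\sum}_jp_j\ord_E(\fra_j+\frm^d)$$
for the finitely many components $E$ that meet the fiber over $x$. For almost
all $i$, the specialization $W_i$ is a log resolution of $\frm_i$ and the
$\fra_{i,j}+\frm_i^d$ over a neighborhood of $x_i$, and by \eqref{eq_crepant}
the divisor $K_{W/Y}-g^*\Delta$ specializes there to $K_{W_i/X_i}$. The
components meeting the fiber over $x_i$ are the specializations of the above
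$E$, and all coefficients are unchanged. Hence condition ii) is given by the
same inequalities.
\end{proof}

\begin{remark}
We did not show that $X$ is $\QQ$-Gorenstein, or that $K_Y+\Delta$ is
numerically trivial over $X$. The $\ell$ equations \eqref{eq_system} are all
that the argument requires.
\end{remark}

\begin{corollary}\label{cor_limit}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] The sequence $\lct_{x_i}(\frm_i)$ has a constant subsequence.
\item[ii)] Let $\frC_i=\prod_{j=1}^r\fra_{i,j}^{p_j}$ be $\RR$-ideals on the
$X_i$, with $r$ and the $p_j>0$ independent of $i$. Suppose that for each
$\lambda\in(0,1)$, the pair $(X_i,\frC_i^\lambda)$ is log canonical at $x_i$
for $i\gg 0$. Then $(X_i,\frC_i)$ is log canonical at $x_i$ for infinitely
many $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part i) follows from the case $r=0$ of Proposition~\ref{prop_limit}. For ii),
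apply the proposition to the $\fra_{i,j}$, and put
$\frC=\prod_j\fra_j^{p_j}$. For given $d$ and $\lambda$, the pair
$(X_i,(\frC_i)_{[d]}^\lambda)$ is log canonical at $x_i$ for $i\gg 0$, hence
$\frC_{[d]}^\lambda$ is $\Delta$-log canonical. Letting $\lambda$ tend to $1$,
we see that every $\frC_{[d]}$ is $\Delta$-log canonical.

By Lemma~\ref{lem_stable}, there is $d$ such that
$\tau_\Delta(\frC_{[d]})=\tau_\Delta(\frC_{[d+1]})$. We use the proposition
for $d$ and for $d+1$. It shows that for almost all $i$, the truncations
$(\frC_i)_{[d]}$ and $(\frC_i)_{[d+1]}$ define log canonical pairs at $x_i$
and have the same value of $\tau$. We conclude by Theorem~\ref{criterion}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the numbers $c_i=\lct_{(X_i,\frB_i),x_i}(\frA_i)$ are strictly
increasing. After dropping the first term, we have $c_1>0$. Each $X_i$ has
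positive dimension, since it carries a nonzero ideal vanishing at $x_i$. We
discard the factors that do not vanish at $x_i$, and write
$$\frA_i={\textstyle\prod}_{j=1}^{r_i}\fra_{i,j}^{p_{i,j}}
\qquad\text{and}\qquad
\frB_i={\textstyle\prod}_{j=1}^{n_i}\frb_{i,j}^{q_{i,j}},$$
where $r_i\geq 1$, $n_i\geq 0$, and all the ideals are contained in $\frm_i$.

By Corollary~\ref{cor_limit} i), we may pass to a subsequence on which
$\lct_{x_i}(\frm_i)$ has a constant value $L$. Since
$(X_i,\frA_i^{c_i}\frB_i)$ is log canonical at $x_i$, we get
$$c_i\,{\textstyle\sum}_jp_{i,j}+{\textstyle\sum}_jq_{i,j}\leq L.$$
The set $\Gamma$ has a least element, which is positive, and $c_i\geq c_1>0$.
Hence $r_i$, $n_i$, $c_i$ and all the exponents are bounded. Every sequence in
$\Gamma$ has a nondecreasing subsequence, so we may further assume that $r_i$
and $n_i$ are constant, and that $p_{i,j}$ and $q_{i,j}$ are nondecreasing in
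$i$. Let $c$, $p_j$ and $q_j$ be the limits of $c_i$, $p_{i,j}$ and $q_{i,j}$,
and put
$$\frC_i={\textstyle\prod}_j\fra_{i,j}^{cp_j}\cdot
{\textstyle\prod}_j\frb_{i,j}^{q_j}.$$

Given $\lambda\in(0,1)$, for $i\gg 0$ we have $\lambda cp_j\leq c_ip_{i,j}$
and $\lambda q_j\leq q_{i,j}$ for all $j$, so that $(X_i,\frC_i^\lambda)$ is
log canonical at $x_i$. By Corollary~\ref{cor_limit} ii), the pair
$(X_i,\frC_i)$ is log canonical at $x_i$ for some $i$. Since
$p_{i,j}\leq p_j$ and $q_{i,j}\leq q_j$, the same holds for
$(X_i,\frA_i^c\frB_i)$. This gives $c_i\geq c$, which contradicts
$c_i<c_{i+1}\leq c$.
\end{proof}

For a klt germ $(X,x)$, an $\RR$-ideal in $\widehat{\cO}_{X,x}$ is log
canonical when it is $\Delta$-log canonical for $\Delta=-K_{Y/X}$, where
$Y\to X$ is any resolution. Mixed log canonical thresholds are defined
accordingly.

\begin{corollary}\label{formal_version}
Theorem~\ref{main} remains true if $\frA_i$ and $\frB_i$ are $\Gamma$-ideals
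in the complete local rings $\widehat{\cO}_{X_i,x_i}$.
\end{corollary}

\begin{proof}
Suppose that the thresholds $c_i$ are strictly increasing. Then
$\frA_i^{c_{i+1}}\frB_i$ is not log canonical. By Lemma~\ref{lem_stable} i),
neither is its truncation of some order $d_i$. Now $(\frA_i)_{[d_i]}$ and
$(\frB_i)_{[d_i]}$ are $\Gamma$-ideals on $X_i$. By (c) of \S\ref{sec_pairs},
they satisfy the hypotheses of Theorem~\ref{main}, and their mixed threshold
at $x_i$ lies in $[c_i,c_{i+1})$. These thresholds are strictly increasing,
which is impossible.
\end{proof}

\appendix

\section{Exceptional divisors and curves in one fiber}

We prove here the lemma used in Step~2 of Proposition~\ref{prop_limit}. It is
a local consequence of the Negativity Lemma \cite[Lemma~3.39]{KM}: if $\pi$ is
a proper birational morphism of normal varieties, and $B$ is a $\QQ$-Cartier
divisor such that $-B$ is $\pi$-nef and $\pi_*B$ is effective, then $B$ is
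effective.

\begin{lemma}\label{lem_curves}
Let $\pi\colon Y\to X$ be a projective resolution of a normal affine variety
over an algebraically closed field of characteristic zero, and let $x\in X$ be
a closed point. If $E_1,\ldots,E_\ell$ are distinct exceptional prime divisors
that meet $\pi^{-1}(x)$, then there are integral projective curves
$C_1,\ldots,C_\ell\subseteq\pi^{-1}(x)$ such that
$\det(E_\alpha\cdot C_\beta)\neq 0$.
\end{lemma}

\begin{proof}
We need the vectors $(E_\alpha\cdot C)_\alpha$ to span $\QQ^\ell$ as $C$ runs
over the curves in $\pi^{-1}(x)$. So let $D=\sum_\alpha d_\alpha E_\alpha$,
with $d_\alpha\in\ZZ$, satisfy $D\cdot C=0$ for all such $C$. We show that
$D=0$.

The morphism $\pi$ is the blow-up of an ideal \cite[Theorem~II.7.17]{Har}, so
there is an effective divisor $G$ on $Y$ such that $-G$ is $\pi$-ample. Let
$n\in\ZZ$. Ampleness is a numerical property \cite[Corollary~1.2.24]{Laz},
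hence $-(G+nD)$ is ample on $\pi^{-1}(x)$. It is also an open condition in
proper families \cite[Theorem~1.2.17]{Laz}, hence $-(G+nD)$ is $\pi$-nef over
a neighborhood $U_n$ of $x$. As $\pi_*(G+nD)=\pi_*G$ is effective, the
Negativity Lemma shows that $G+nD$ is effective over $U_n$. Every $E_\alpha$
meets $\pi^{-1}(U_n)$, and so $\ord_{E_\alpha}(G)+nd_\alpha\geq 0$. Since this
holds for all $n\in\ZZ$, we get $d_\alpha=0$.
\end{proof}

\begin{thebibliography}{BdFFU}

\bibitem[Art]{Art}
M.~Artin, Algebraic approximation of structures over complete local rings,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 23--58.

\bibitem[Bir]{Bir}
C.~Birkar, Ascending chain condition for log canonical thresholds and
termination of log flips, Duke Math. J. \textbf{136} (2007), 173--180.

\bibitem[BdFFU]{BdFFU}
S.~Boucksom, T.~de Fernex, C.~Favre and S.~Urbinati, Valuation spaces and
multiplier ideals on singular varieties, in \emph{Recent advances in algebraic
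geometry}, London Math. Soc. Lecture Note Ser. 417, Cambridge Univ. Press,
2015, 29--51.

\bibitem[dFEM1]{dFEM1}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Shokurov's ACC conjecture for log
canonical thresholds on smooth varieties, Duke Math. J. \textbf{152} (2010),
93--114.

\bibitem[dFEM2]{dFEM2}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Log canonical thresholds on
varieties with bounded singularities, in \emph{Classification of algebraic
varieties}, EMS Ser. Congr. Rep., Eur. Math. Soc., 2011, 221--257.

\bibitem[dFM]{dFM}
T.~de Fernex and M.~Musta\c{t}\u{a}, Limits of log canonical thresholds,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 491--515.

\bibitem[EGA]{EGA}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme
partie, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966).

\bibitem[HMX]{HMX}
C.~Hacon, J.~McKernan and C.~Xu, ACC for log canonical thresholds,
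Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[Har]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52,
Springer, 1977.

\bibitem[JM]{JM}
S.-Y.~Jow and E.~Miller, Multiplier ideals of sums via cellular resolutions,
Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem[Kol]{Kol}
J.~Koll\'ar, Which powers of holomorphic functions are integrable?,
arXiv:0805.0756.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics 134, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math.
Grenzgeb. (3) 48, Springer, 2004.

\bibitem[LM]{LM}
A.~Libgober and M.~Musta\c{t}\u{a}, Sequences of LCT-polytopes,
Math. Res. Lett. \textbf{18} (2011), 733--746.

\bibitem[Mum]{Mum}
D.~Mumford, The topology of normal singularities of an algebraic surface and a
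criterion for simplicity, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{9}
(1961), 5--22.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}, The multiplier ideals of a sum of ideals,
Trans. Amer. Math. Soc. \textbf{354} (2002), 205--217.

\bibitem[Sho]{Sho}
V.~V.~Shokurov, 3-fold log flips, Russian Acad. Sci. Izv. Math. \textbf{40}
(1993), 95--202.

\bibitem[Tak]{Tak}
S.~Takagi, Formulas for multiplier ideals on singular varieties,
Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Tem]{Tem}
M.~Temkin, Desingularization of quasi-excellent schemes in characteristic
zero, Adv. Math. \textbf{219} (2008), 488--522.

\end{thebibliography}

\end{document}
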